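\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{pr}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}

\begin{document}

\title{A short proof of the Matsumura--Oort theorem for superschemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zubkov proved that the automorphism group functor of a proper superscheme, over a field of characteristic different from $2$, is a locally algebraic group superscheme. We deduce this directly from the classical theorem of Matsumura and Oort. The even part of the functor is cut out by three equations in the automorphism group of an ordinary proper scheme, and the odd part is split off by the parity involution. We also show that the accompanying smoothness criterion needs an additional hypothesis in odd characteristic, and we prove a corrected form of it.
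\end{abstract}

\maketitle

\section*{Introduction}

Our aim is to give a short proof of Zubkov's theorem \cite[Theorem 17.3]{zub}: the automorphism group functor of a proper superscheme is representable by a locally algebraic group superscheme. For ordinary schemes this is due to Matsumura and Oort \cite{mo}. Bruzzo, Hern\'andez Ruip\'erez and Polishchuk \cite{brp} treated flat superprojective families by means of the Hilbert superscheme, and Bergner and Kalus \cite{bk} constructed the automorphism supergroup of a compact complex supermanifold. Neither result covers arbitrary proper superschemes, and the proof in \cite{zub} is the only one we know in this generality.

Throughout, $\Bbbk$ is an arbitrary field with $\mathrm{char}\,\Bbbk\neq 2$. A superalgebra is a supercommutative $\Bbbk$-superalgebra, and an algebra is a purely even one. For a superscheme $X$ with functor of points $\mathbb{X}$ and a superalgebra $A$, put $X_A=\mathrm{SSpec}(A)\times X$ and
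\[\mathfrak{Aut}(\mathbb{X})(A)=\{\mbox{automorphisms of } X_A \mbox{ over } \mathrm{SSpec}(A)\}.\]
The even part of this functor is $\mathfrak{Aut}(\mathbb{X})_{ev}(A)=\mathfrak{Aut}(\mathbb{X})(A_0)$.

The proof in \cite{zub} carries the representability criterion of \cite{mo} over to superalgebras and verifies its conditions. This involves formal superschemes and the algebraization of their morphisms, flat descent, direct limits, pro-representability, and the structure of formal supergroups and their hyperalgebras. The classical theorem itself is also invoked. Of all this we keep only the statement of the classical theorem, which we apply to a single ordinary scheme. There are two steps.

First, let $Y$ be the scheme whose structure sheaf is the even part of $\Lambda(\theta_1,\theta_2)\otimes\mathcal{O}_X$. It remembers the product of odd functions $u,v$ on $X$, because $\theta_1u\cdot\theta_2v=-\theta_1\theta_2uv$. As a result, $\mathfrak{Aut}(\mathbb{X})_{ev}$ is the subgroup of $\mathfrak{Aut}(Y)$ that centralizes two involutions and fixes the function $\theta_1\theta_2$. These are closed conditions.

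Second, the parity automorphism of $A$ acts on $\mathfrak{Aut}(\mathbb{X})(A)$ with fixed subgroup $\mathfrak{Aut}(\mathbb{X})(A_0)$. Every element is fixed modulo some nilpotent superideal. It can be corrected to a fixed element by odd vector fields, one power of the superideal at a time, and each correction is the unique solution of an equation $2y=\delta$. This gives
\[\mathfrak{Aut}(\mathbb{X})(A)\simeq (A_1\otimes\mathfrak{g}_1)\times\mathfrak{Aut}(\mathbb{X})(A_0),\]
where $\mathfrak{g}_1$ is the space of odd vector fields on $X$, and the theorem follows.

Both steps have antecedents. A comparison with an ordinary proper scheme already appears in \cite[Section 14]{zub}. There the scheme is the square zero extension of $(\mathcal{O}_X)_0$ by $(\mathcal{O}_X)_1$, which forgets the product of odd functions, and it serves to verify one condition of the criterion. Recovering that product from auxiliary odd parameters is an instance of the even rules principle \cite[\S 1.7]{dm}. For group superschemes, the above decomposition and the ordered products that realize it are well known \cite{mas, gav, ms, mz}, and the proof in \cite{zub} arrives at the same decomposition. Automorphisms of supermanifolds depending on Grassmann parameters are factorized in a similar way in \cite{sw, ost}. Our division by $2$ is modelled on the standard proof that $\mathrm{H}^1(\mathbb{Z}/2,N)$ is trivial for a uniquely $2$-divisible nilpotent group $N$. What it gains here is the decomposition for every $A$, before anything is known about representability.

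It is further asserted in \cite[Theorem 18.3]{zub} that $\mathfrak{Aut}(\mathbb{X})$ is smooth whenever $\mathrm{H}^1(X,\mathcal{T}_X)=0$. We do not prove this supplement as stated, since it fails in odd characteristic (Example \ref{counter}). We prove it for every proper $X$ in characteristic zero, and for smooth proper $X$ in odd characteristic.

The first section fixes notation and describes infinitesimal automorphisms. The two steps above occupy the second and third sections, and the fourth combines them. Smoothness is discussed in the last section.

\section{Superschemes and infinitesimal automorphisms}

Background on superschemes can be found in \cite{brp, mz}. We write a morphism as $g=(|g|,g^{\sharp})$, where $|g|$ is the map of topological spaces and $g^{\sharp}$ is the comorphism. A superscheme is \emph{(locally) algebraic} if it is (locally) of finite type over $\Bbbk$. It is \emph{proper} if it is algebraic, separated and universally closed.

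Two ordinary schemes are attached to a superscheme $X$. They are $X_0=(|X|,(\mathcal{O}_X)_0)$ and the closed supersubscheme $X_{ev}$ defined by the superideal $\mathcal{O}_X(\mathcal{O}_X)_1$. If $X$ is proper, then so is $X_{ev}$, being closed in $X$. We will use the following classical result.

\begin{theorem}[{\cite[Theorem 3.7]{mo}}]\label{MO}
If $Y$ is a proper scheme over a field, then the functor $\mathfrak{Aut}(Y)$ on commutative algebras over that field is representable by a locally algebraic group scheme.
\end{theorem}

From now on $X$ is a proper superscheme and $\mathbb{G}=\mathfrak{Aut}(\mathbb{X})$. For a superideal $I$ of $A$ and $g,h\in\mathbb{G}(A)$, we write $g\equiv h\pmod I$ if $g$ and $h$ have the same image in $\mathbb{G}(A/I)$.

Let $\mathcal{T}_X$ be the sheaf of left $\Bbbk$-superderivations of $\mathcal{O}_X$, and let $\mathfrak{g}=\mathfrak{g}_0\oplus\mathfrak{g}_1$ be its superspace of global sections. Suppose that $a\in A$ and $D\in\mathfrak{g}$ have the same parity. For $U\subseteq X$ open and affine, $a\otimes D$ acts on $\mathcal{O}(U_A)=A\otimes\mathcal{O}(U)$ by $b\otimes f\mapsto ba\otimes Df$. In this way each $\delta\in(A\otimes\mathfrak{g})_0$ defines an even $A$-linear derivation of $\mathcal{O}_{X_A}$.

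If $I^2=0$ and $\delta\in(I\otimes\mathfrak{g})_0$, then $1+\delta$ is a superalgebra automorphism with inverse $1-\delta$. We denote by $\exp(\delta)$ the element $(\mathrm{id},1+\delta)$ of $\mathbb{G}(A)$. It does not depend on $I$, and its formation commutes with morphisms of superalgebras.

\begin{lm}\label{inf}
Let $I$ be a nil superideal of a superalgebra $A$.
\begin{enumerate}
\item If $g\in\mathbb{G}(A)$ and $g\equiv 1\pmod I$, then $g\equiv 1$ modulo a nilpotent superideal.
\item If $I^2=0$, then $\exp$ is an isomorphism of the additive group $(I\otimes\mathfrak{g})_0$ onto the kernel of $\mathbb{G}(A)\to\mathbb{G}(A/I)$.
\end{enumerate}
\end{lm}

\begin{proof}
Cover $X$ by finitely many affine open sets $U_i$ such that each $\mathcal{O}(U_i)$ has finitely many homogeneous generators $f_{ij}$. Let $g\equiv 1\pmod I$. Since $X_{A/I}\to X_A$ is a homeomorphism, $|g|$ is the identity. So for every affine open $U\subseteq X$ the comorphism $g^{\sharp}$ acts on $A\otimes\mathcal{O}(U)$, and
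\[g^{\sharp}(f)-f\in I\otimes\mathcal{O}(U),\qquad f\in\mathcal{O}(U).\]

(1) The elements $g^{\sharp}(f_{ij})-f_{ij}$ involve only finitely many homogeneous elements of $I$. These generate a nilpotent superideal, modulo which $g$ is the identity.

(2) Choose a homogeneous $\Bbbk$-basis $\{b_{\lambda}\}$ of $I$ and write $g^{\sharp}(f)-f=\sum_{\lambda}b_{\lambda}\otimes D_{\lambda}(f)$. As $I^2=0$, the multiplicativity of $g^{\sharp}$ says that $D_{\lambda}$ is a superderivation of the same parity as $b_{\lambda}$. The $D_{\lambda}$ commute with restriction to smaller affine open sets, so they belong to $\mathfrak{g}$. All but finitely many of them kill every $f_{ij}$ and hence vanish. Thus $g=\exp(\delta)$ for a unique $\delta\in(I\otimes\mathfrak{g})_0$, namely $\delta=\sum_{\lambda}b_{\lambda}\otimes D_{\lambda}$. Conversely, every $\exp(\delta)$ lies in the kernel, and $(1+\delta)(1+\delta')=1+\delta+\delta'$.
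\end{proof}

\section{Representability of $\mathfrak{Aut}(\mathbb{X})_{ev}$}

Let $\Lambda$ be the Grassmann algebra on two odd generators $\theta_1,\theta_2$. Put $t=\theta_1\theta_2$ and
\[Y=(X_{\Lambda})_0=(|X|,(\Lambda\otimes\mathcal{O}_X)_0).\]

\begin{lm}\label{Y}
The scheme $Y$ is proper, and $\dim\mathfrak{g}_1<\infty$.
\end{lm}

\begin{proof}
The even part of a finitely generated superalgebra is generated by the even generators and the pairwise products of the odd ones. Hence $Y$ is algebraic. The proper scheme $X_{ev}=(X_{\Lambda})_{ev}$ is a closed subscheme of $Y$ with the same reduction. An algebraic scheme is proper if and only if its reduction is \cite[II, 5.4.6]{ega}, so $Y$ is proper.

For $D\in\mathfrak{g}_1$, the even derivation $\theta_1\otimes D$ of $\Lambda\otimes\mathcal{O}_X$ restricts to a derivation of $\mathcal{O}_Y$. For $f$ even and $u$ odd in $\mathcal{O}_X$, this restriction sends $f+\theta_2u$ to $\theta_1Df-tDu$, so it determines $D$. Thus $\mathfrak{g}_1$ embeds in $\mathrm{H}^0(Y,\mathcal{T}_Y)$. This space is finite dimensional, because $\mathcal{T}_Y$ is a coherent sheaf on a proper scheme \cite[III, 3.2.1]{ega}.
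\end{proof}

Let $A$ be an algebra, and let $\mathcal{E}$ and $\mathcal{F}$ be the even and odd parts of $\mathcal{O}_{X_A}$. Since $A$ is purely even, $Y_A=((X_A)_{\Lambda})_0$. That is, $|Y_A|=|X_A|$ and
\begin{equation}\label{four}
\mathcal{O}_{Y_A}=\mathcal{E}\oplus\theta_1\mathcal{F}\oplus\theta_2\mathcal{F}\oplus t\mathcal{E}.
\end{equation}
Each $g\in\mathbb{G}(A)$ induces an automorphism $\rho(g)$ of $Y_A$, whose comorphism is the restriction of $\mathrm{id}_{\Lambda}\otimes g^{\sharp}$. The homomorphism $\rho:\mathbb{G}(A)\to\mathfrak{Aut}(Y)(A)$ is natural in $A$. It is injective, as one sees from the first two summands of \eqref{four}.

Let $r$ and $w$ be the involutions of $Y$ induced by the automorphisms
\[(\theta_1,\theta_2)\mapsto(-\theta_1,\theta_2)\qquad\mbox{and}\qquad(\theta_1,\theta_2)\mapsto(\theta_2,\theta_1)\]
of $\Lambda$. We use the same letters for their base changes to $Y_A$, which act trivially on $|Y_A|$.

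\begin{lm}\label{image}
An element $\psi\in\mathfrak{Aut}(Y)(A)$ lies in the image of $\rho$ if and only if
\[\psi r\psi^{-1}=r,\qquad \psi w\psi^{-1}=w,\qquad \psi^{\sharp}(t)=t.\]
\end{lm}

\begin{proof}
Every $\rho(g)$ satisfies these equations by its definition. Conversely, suppose that $\psi$ satisfies them. The involutions $r$ and $wrw$ act on the summands of \eqref{four} by the signs $(+,-,+,-)$ and $(+,+,-,-)$. The summands are therefore their joint eigensheaves, and $\psi^{\sharp}$ preserves each of them. Define $A$-linear isomorphisms $\alpha:\mathcal{E}\to|\psi|_*\mathcal{E}$ and $\beta:\mathcal{F}\to|\psi|_*\mathcal{F}$ by
\[\psi^{\sharp}(f)=\alpha(f),\qquad\psi^{\sharp}(\theta_1u)=\theta_1\beta(u).\]
The second and third equations give
\[\psi^{\sharp}(\theta_2u)=\theta_2\beta(u),\qquad\psi^{\sharp}(tf)=t\alpha(f).\]
The map $\alpha$ is a morphism of algebra sheaves. Applying $\psi^{\sharp}$ to the identities $f\cdot\theta_1u=\theta_1fu$ and $\theta_1u\cdot\theta_2v=-tuv$, we obtain
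\[\beta(fu)=\alpha(f)\beta(u),\qquad\alpha(uv)=\beta(u)\beta(v)\]
for all local sections $f$ of $\mathcal{E}$ and $u,v$ of $\mathcal{F}$. Hence $g=(|\psi|,\alpha\oplus\beta)$ belongs to $\mathbb{G}(A)$, and $\rho(g)=\psi$.
\end{proof}

\begin{pr}\label{even}
The restriction of $\mathbb{G}$ to algebras is represented by a closed group subscheme $G$ of $\mathfrak{Aut}(Y)$. In particular, $G$ is locally algebraic.
\end{pr}

\begin{proof}
By Theorem \ref{MO} and Lemma \ref{Y}, $H=\mathfrak{Aut}(Y)$ is a locally algebraic group scheme. We check that each equation of Lemma \ref{image} defines a closed subscheme of $H$. The first two define fibres of morphisms $H\to H$ over rational points, and such fibres are closed. For the third, let $\psi\in H(A)$ and write
\[\psi^{\sharp}(t)-t=\sum_jc_j\otimes y_j\in\mathcal{O}(Y_A)=A\otimes\mathcal{O}(Y),\]
where $\{y_j\}$ is a basis of $\mathcal{O}(Y)$. The base change of $\psi$ along $A\to B$ fixes $t$ exactly when all $c_j$ map to zero in $B$. This is a closed condition on $\mathrm{Spec}(A)$.
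\end{proof}

\section{The parity involution}

Now let $A$ be any superalgebra. Its parity automorphism $\sigma(a_0+a_1)=a_0-a_1$ induces an involutive automorphism $g\mapsto g^{\sigma}$ of the group $\mathbb{G}(A)$, compatible with reduction modulo any superideal. We call $g$ \emph{fixed} if $g^{\sigma}=g$.

\begin{lm}\label{fixed}
The map $\mathbb{G}(A_0)\to\mathbb{G}(A)$ is an isomorphism onto the subgroup of fixed elements.
\end{lm}

\begin{proof}
The projection $q:X_A\to X_{A_0}$ is a homeomorphism, since $X_{A/AA_1}$ is defined in both superschemes by a nil superideal. Identifying the two spaces, we have
\[\mathcal{O}_{X_A}=\mathcal{O}_{X_{A_0}}\oplus(A_1\otimes_{A_0}\mathcal{O}_{X_{A_0}}).\]
The involution $s=\mathrm{SSpec}(\sigma)\times\mathrm{id}_X$ acts trivially on the space, by $1$ on the first summand, and by $-1$ on the second. By the definition of base change, $g^{\sigma}=s^{-1}gs$.

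The image of $h\in\mathbb{G}(A_0)$ is fixed because $\sigma$ is trivial on $A_0$, and $h$ is recovered from it by restriction to the first summand. Conversely, a fixed $g$ commutes with $s$, so $g^{\sharp}$ preserves both summands. Its restriction to the first one defines $h\in\mathbb{G}(A_0)$ with $qg=hq$. This means that $g$ is the base change of $h$.
\end{proof}

Using Lemma \ref{Y}, choose a basis $D_1,\ldots,D_n$ of $\mathfrak{g}_1$. An odd element of $A$ generates a superideal of square zero, so for $x=\sum_ia_i\otimes D_i\in A_1\otimes\mathfrak{g}_1$ we may define
\[e(x)=\exp(a_1\otimes D_1)\cdots\exp(a_n\otimes D_n)\in\mathbb{G}(A).\]
If $K\subseteq I$ are superideals with $IK=0$, then
\begin{equation}\label{add}
e(x+y)=e(x)\exp(y),\qquad x\in I_1\otimes\mathfrak{g}_1,\quad y\in K_1\otimes\mathfrak{g}_1.
\end{equation}
Indeed, write $y=\sum_ib_i\otimes D_i$ and expand the comorphisms of both sides. Any composite of some $b_i\otimes D_i$ with an operator $a_j\otimes D_j$ or $b_j\otimes D_j$ vanishes, because $IK=0$. So both comorphisms equal $e(x)^{\sharp}+y$.

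\begin{pr}\label{correct}
For every $g\in\mathbb{G}(A)$ there is exactly one $x\in A_1\otimes\mathfrak{g}_1$ such that $ge(x)$ is fixed.
\end{pr}

\begin{proof}
We first prove the following claim by induction on $m\geq 1$, for all $A$ and $g$ at once.

\smallskip
\emph{If $I$ is a superideal with $I^m=0$ and $g^{\sigma}\equiv g\pmod I$, then there is exactly one $x\in I_1\otimes\mathfrak{g}_1$ such that $ge(x)$ is fixed.}
\smallskip

The case $m=1$ is trivial. Suppose that $I^{m+1}=0$ and put $K=I^m$, so that $IK=K^2=0$. By the claim for $A/K$, there is $x\in I_1\otimes\mathfrak{g}_1$, unique modulo $K_1\otimes\mathfrak{g}_1$, such that $h=ge(x)$ is fixed modulo $K$. By Lemma \ref{inf}(2),
\[h^{\sigma}=h\exp(\delta_0+\delta_1),\qquad\delta_0\in K_0\otimes\mathfrak{g}_0,\quad\delta_1\in K_1\otimes\mathfrak{g}_1.\]
Applying $\sigma$ gives $h=h^{\sigma}\exp(\delta_0-\delta_1)=h\exp(2\delta_0)$, so $\delta_0=0$. Any solution over $A$ must have the form $x+y$ with $y\in K_1\otimes\mathfrak{g}_1$. By \eqref{add},
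\[ge(x+y)=h\exp(y),\qquad (ge(x+y))^{\sigma}=h\exp(\delta_1-y).\]
These elements are equal if and only if $y=\delta_1/2$. The claim is proved.

Now let $g$ be arbitrary. Since $\sigma$ is the identity modulo the nil superideal $AA_1$, we have $g^{-1}g^{\sigma}\equiv 1\pmod{AA_1}$. By Lemma \ref{inf}(1), $g^{\sigma}\equiv g$ modulo a nilpotent superideal $I$, and the claim provides a solution $x$. Given two solutions in $A_1\otimes\mathfrak{g}_1$, adjoin their finitely many odd coordinates to $I$. The resulting superideal is still nilpotent, so the claim shows that the solutions coincide.
\end{proof}

\section{Representability of $\mathfrak{Aut}(\mathbb{X})$}

\begin{theorem}\label{main}
For every proper superscheme $X$ over $\Bbbk$, the functor $\mathfrak{Aut}(\mathbb{X})$ is representable by a locally algebraic group superscheme. Its underlying superscheme is $\mathrm{SSpec}(\Lambda(\mathfrak{g}_1^*))\times G$, where $G$ is the group scheme of Proposition \ref{even}.
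\end{theorem}

\begin{proof}
Consider the map
\begin{equation}\label{dec}
(A_1\otimes\mathfrak{g}_1)\times\mathbb{G}(A_0)\to\mathbb{G}(A),\qquad(x,h)\mapsto e(x)h,
\end{equation}
which is natural in $A$. The equation $g=e(x)h$ is equivalent to $g^{-1}e(x)=h^{-1}$. Hence \eqref{dec} is bijective, by Lemma \ref{fixed} and by Proposition \ref{correct} applied to $g^{-1}$.

The functor $A\mapsto A_1\otimes\mathfrak{g}_1$ is represented by the finite dimensional Grassmann algebra $\Lambda(\mathfrak{g}_1^*)$. The functor $A\mapsto\mathbb{G}(A_0)=G(A_0)$ is represented by $G$, viewed as a purely even superscheme, because morphisms $\mathrm{SSpec}(A)\to G$ are the same as morphisms $\mathrm{Spec}(A_0)\to G$. So $\mathbb{G}$ is represented by the stated product, which is locally algebraic. By Yoneda's lemma, the group law of $\mathbb{G}$ makes it a group superscheme.
\end{proof}

\section{Smoothness of $\mathfrak{Aut}(\mathbb{X})$}

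A locally algebraic superscheme is \emph{smooth} if its points with values in $A/I$ lift to $A$ whenever $I$ is a nilpotent superideal. The following familiar scheme shows that the vanishing of $\mathrm{H}^1(X,\mathcal{T}_X)$ alone does not make $\mathbb{G}$ smooth.

\begin{ex}\label{counter}
Let $\mathrm{char}\,\Bbbk=p>2$ and $X=\mathrm{Spec}(\Bbbk[z]/(z^p))$. Then $X$ is proper, and $\mathrm{H}^1(X,\mathcal{T}_X)=0$ because $|X|$ is a point. Take $A=\Bbbk[\epsilon]/(\epsilon^{p+1})$ and $I=(\epsilon^p)$. The substitution $z\mapsto z+\epsilon$ defines an element of $\mathbb{G}(A/I)$. A lift to $A$ would send $z$ to an element $z+\epsilon+\epsilon^pf$. The $p$-th power of such an element is $\epsilon^p\neq 0$, so there is no lift.
\end{ex}

The argument for \cite[Theorem 18.3]{zub} treats the sheaf of lifts of an automorphism as a torsor. When $X$ is singular, this sheaf may have empty stalks, as it does in the example. Smoothness of $X$ excludes this, and the usual obstruction argument of \cite[III.5]{sga} then applies.

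\begin{theorem}\label{smooth}
Let $X$ be a proper superscheme. Assume that one of the following holds:
\begin{enumerate}
\item $\mathrm{char}\,\Bbbk=0$;
\item $X$ is smooth and the even part of $\mathrm{H}^1(X,\mathcal{T}_X)$ vanishes.
\end{enumerate}
Then $\mathbb{G}(A)\to\mathbb{G}(A/I)$ is surjective for every superalgebra $A$ and every nil superideal $I$. In particular, $\mathfrak{Aut}(\mathbb{X})$ is smooth.
\end{theorem}

\begin{proof}
By \eqref{dec}, it is enough to show that $G(A_0)\to G(A_0/I_0)$ is surjective. As $G$ is locally algebraic, each point of $G(A_0/I_0)$ comes from $G(B/(B\cap I_0))$ for some finitely generated subalgebra $B\subseteq A_0$, and $B\cap I_0$ is nilpotent. So it suffices to prove that the ordinary group scheme $G$ is smooth. In characteristic zero every locally algebraic group scheme is smooth, by Cartier's theorem \cite[II, \S 6, 1.1]{dg}.

Assume (2). A locally algebraic group scheme is smooth if it is smooth at the identity. By the infinitesimal criterion \cite[IV, 17.14.2]{ega}, this reduces to the following lifting problem. We are given a finite dimensional local algebra $R=\Bbbk\oplus\mathfrak{m}$, an ideal $K\subseteq\mathfrak{m}$ with $\mathfrak{m}K=0$, and $g\in G(R/K)$ which is the identity modulo $\mathfrak{m}$. We must lift $g$ to $G(R)$.

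Here $|X_R|=|X|$ and $|g|=\mathrm{id}$. Let $\{U_i\}$ be an affine open covering of $X$. Since $X$ is smooth, the morphism $(U_i)_{R/K}\to X$ given by $g$ extends to $(U_i)_R$, and the extension still has image in $U_i$. Thus $g^{\sharp}$ lifts to an $R$-superalgebra endomorphism $\phi_i$ of $R\otimes\mathcal{O}_{U_i}$.

Since $\mathfrak{m}K=0$, the differences $\phi_i-\phi_j$ are even derivations, and they form a \v{C}ech $1$-cocycle with values in $K\otimes(\mathcal{T}_X)_0$. First \v{C}ech cohomology embeds in first sheaf cohomology, so by (2) we have $\phi_i-\phi_j=\delta_i-\delta_j$ for some $\delta_i\in K\otimes\mathcal{T}_X(U_i)_0$. The superalgebra endomorphisms $\phi_i-\delta_i$ glue to an endomorphism of $R\otimes\mathcal{O}_X$ lifting $g^{\sharp}$. It is the identity modulo the nilpotent ideal $\mathfrak{m}$, and is therefore invertible.
\end{proof}

\end{document}
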